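\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{rem}[df]{Remark}
\newtheorem{fact}[df]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vd}{\vec{d}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vJ}{\vec{J}}

\title{\bf Equations of Powers of Forms and\\ Generalized Foulkes Conjecture in a Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $m$-th powers of forms of degree $d$ on $\PP^n$ satisfy no
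equation of degree at most $d/n$, for every $m$.
For $m\geq2$ there are equations of degree $d+1$, so this determines the order of growth
of the least degree of an equation in each dimension.
It follows that the generalized Foulkes conjecture,
$\Sym^a\Sym^bV\subset\Sym^c\Sym^dV$ for $ab=cd$,
holds whenever $a$ divides $c$ and $d\geq(\dim V-1)a$.
For products of projective lines, the least degree is determined exactly.
The proof rests on the non-degeneracy of the non-symmetric Cauchy kernel
at a negative integer parameter, which is shown by means of Dunkl operators.
\end{abstract}

\section{Introduction}

\noindent{\bf\Large 1.1.}
Let $V$ be a finite-dimensional complex vector space.
The plethysm $\Sym^a\Sym^bV$ is the space of polynomials of degree $a$
in the coefficients of a form of degree $b$.
Its decomposition under $GL(V)$ is a basic problem of invariant theory.
For $\dim V=2$, Hermite's reciprocity law says that $a$ and $b$ can be exchanged.
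In higher dimensions, Foulkes \cite{Foulkes} conjectured that
$\Sym^a\Sym^bV$ embeds in $\Sym^b\Sym^aV$ for $a\leq b$.
This is known for small $a$ (see \cite{CIM}), and Brion \cite{Brion} proved it
when $b$ is large compared with $a$.
Howe \cite{Howe} proposed a natural map as the embedding,
but this map has a kernel for $a=b=5$ \cite{MN}.

Vessenes \cite{Vessenes} formulated the following extension.

\begin{conj*}[generalized Foulkes conjecture]
If $ab=cd$ and $a\leq c,d$, then there is an embedding of $GL(V)$-modules
\begin{equation}\label{eq:GFC}
\Sym^a\Sym^bV\hookrightarrow\Sym^c\Sym^dV.
\end{equation}
\end{conj*}

She proved the case $a=2$, and a geometric proof of this case was given by
Abdesselam and Chipalkatti \cite{AC07}.
For partitions with few boxes below the first row,
the multiplicities can be compared by stability \cite{BP}.

\vspace{1.5em}
\noindent{\bf\Large 1.2.}
Suppose that $a$ divides $c$, and write $a=r$, $c=mr$, $b=md$.
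Then there is a natural candidate for (\ref{eq:GFC}).
Pulling back polynomials along the map $F\mapsto F^m$ on forms of degree $d$, we get
\begin{equation}\label{eq:FH intro}
\alpha_r:\Sym^r\Sym^{md}V\longrightarrow\Sym^{mr}\Sym^dV.
\end{equation}
Following \cite{RSWY}, we call it the Foulkes--Howe map.
Its kernel consists of the equations of degree $r$ satisfied by all $m$-th powers.
For $m\geq2$, equations of degree $d+1$ go back to Hilbert (see \cite{AC14}).
The problem is to exclude equations of lower degree.

For binary forms, this problem was solved by Raicu, Sam, Weyman and Yang \cite{RSWY}.
They showed that the ideal of the $m$-th powers is generated in degree $d+1$.
Hence (\ref{eq:GFC}) holds for $\dim V=2$ when $a$ divides $c$; see also \cite{GGS}.
In three or more variables, we know of no lower bound in the literature
for the degree of an equation which is linear in $d$ and valid for every $m$.

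\vspace{1.5em}
\noindent{\bf\Large 1.3.}
Our main result gives such a bound
(Theorem \ref{thm:main} and Corollary \ref{cor:degree}).

\begin{thm*}
Let $\dim V=n+1\geq2$. If $d\geq nr$, then the map (\ref{eq:FH intro})
is injective for every $m\geq1$.
\end{thm*}

Thus for $m\geq2$, the least degree of an equation lies between
$\lfloor d/n\rfloor+1$ and $d+1$.
The theorem also proves the generalized Foulkes conjecture whenever $a$ divides $c$
and $d\geq(\dim V-1)a$. For example, for ternary forms the condition is $d\geq2a$.

The case $n=1$ is the injectivity theorem of \cite{RSWY}, which we do not use.
For $n\geq2$, we do not decide whether $\alpha_r$ is injective in the range $r\leq d<nr$.
In particular, the original Foulkes conjecture, which is the case $d=a$, does not follow.

\vspace{1.5em}
\noindent{\bf\Large 1.4.}
We prove the theorem for products of projective spaces,
and we need only forms $F$ which factor in a prescribed way.
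This has two further consequences.
On a product of any number of projective lines the two bounds coincide,
so that the problem is solved completely (Corollary \ref{cor:lines}).
Moreover, Howe's map becomes injective in the whole range $a\leq b$
when linear forms are replaced by forms of any degree $e\geq n$
(Corollary \ref{cor:Howe}).

\vspace{1.5em}
\noindent{\bf\Large 1.5.}
In the proof, we regard $\PP^n$ as the $n$-th symmetric power of $\PP^1$,
so that $r$ points of $\PP^n$ become $nr$ points of $\PP^1$.
We differentiate an equation at a product of $d$ osculating hyperplanes
of the rational normal curve.
The problem is then reduced to the invertibility of the coefficient matrix of
\begin{equation}
\prod_{i=1}^d(1-x_iy_i)^{m-1}\prod_{i\neq j}(1-x_iy_j)^m .
\end{equation}
This is Sahi's Cauchy kernel \cite{Sahi} for the non-symmetric Jack polynomials,
at a parameter where these polynomials can have poles.
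Therefore we work directly with Dunkl operators.
We differentiate a family of polynomials of Dunkl \cite{Dunkl98}
with respect to the parameter, and show that the derivatives form a regular sequence.
The idea of studying modules over Dunkl operators through regular sequences
given by integrals is taken from Chmutova and Etingof \cite{CE}.

\vspace{1.5em}
\noindent{\bf\Large 1.6.}
In Section \ref{sec:FH}, we state the main theorem and derive its corollaries.
In Section \ref{sec:kernel}, the non-degeneracy of the Cauchy kernel is proved.
The main theorem is proved in Section \ref{sec:proof}.
The standard facts which we use are collected in Appendix \ref{sec:app}.

\section*{Notations}

\begin{itemize}
\item All vector spaces are over $\CC$, and $[k]$ denotes the set $\{1,\ldots,k\}$.
\item $E_h$ denotes the space of polynomials in one variable of degree at most $h$.
We identify $E_h^{\otimes k}$ with the space of polynomials in $k$ variables
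of degree at most $h$ in each variable.
\item $e_k$ denotes the elementary symmetric polynomial, and $s_{ij}$ the exchange
of the $i$-th and $j$-th variables.
\item For a partition $\lambda$, $\ell(\lambda)$ is its length and $S_\lambda$ is the Schur functor.
$p_\lambda(a,b)$ denotes the multiplicity of $S_\lambda V$ in $\Sym^a\Sym^bV$.
It is independent of $V$ as long as $\dim V\geq\ell(\lambda)$.
\end{itemize}

\section{Foulkes--Howe map}\label{sec:FH}

\subsection{Definitions and main theorem}

Fix an $s$-tuple $\vn=(n_1,\ldots,n_s)$ of positive integers.
For $\vd=(d_1,\ldots,d_s)\in\mathbb{Z}_{\geq0}^s$, let $H_{\vd}$ be the space of forms
of multidegree $\vd$ on $\PP^{n_1}\times\cdots\times\PP^{n_s}$.
By a linear form we mean a linear form on one of the factors.

\begin{df}
For positive integers $m$ and $r$, define the Foulkes--Howe map by
\begin{equation}
\alpha_r:\Sym^r(H_{m\vd}^*)\longrightarrow\Sym^{mr}(H_{\vd}^*),
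\qquad (\alpha_rP)(F):=P(F^m).
\end{equation}
\end{df}

This map commutes with the action of $\prod_tGL_{n_t+1}$.
For $s=1$, it is the map (\ref{eq:FH intro}).

\begin{thm}\label{thm:main}
Let $m,r\geq1$ and $d_t\geq rn_t$ for all $t$.
Let $P$ be a homogeneous polynomial of degree $r$ on $H_{m\vd}$ such that
\begin{equation}\label{eq:hyp}
P\bigl((A_1\cdots A_rC)^m\bigr)=0
\end{equation}
for all $A_1,\ldots,A_r\in H_{\vn}$ and all products of linear forms $C\in H_{\vd-r\vn}$.
Then $P=0$. In particular, $\alpha_r$ is injective.
\end{thm}

We prove Theorem \ref{thm:main} in Section \ref{sec:proof}.
Let us first draw its consequences.

\subsection{Equations of powers and plethysm}

\begin{cor}\label{cor:degree}
Let $m\geq2$ and $d_t\geq1$ for all $t$.
The least degree $\delta$ of a non-zero polynomial on $H_{m\vd}$
vanishing on all $F^m$ ($F\in H_{\vd}$) satisfies
\begin{equation}
\min_t\lfloor d_t/n_t\rfloor+1\leq\delta\leq\min_td_t+1.
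\end{equation}
\end{cor}

\begin{proof}
The $m$-th powers form a cone, so it suffices to consider homogeneous polynomials.
The lower bound is Theorem \ref{thm:main}.

The upper bound is known \cite{AC14,RSWY}, and we recall the argument.
Restriction to a line in the $t$-th factor maps $H_{m\vd}$ onto $E_{md_t}$
and preserves $m$-th powers. Thus we may work in $E_{md}$ with $d=d_t$.
For $G\in E_{md}$, consider the linear map $A\mapsto mA'G-AG'$ on $E_d$.
A non-zero $A$ is in its kernel if and only if $G/A^m$ is constant.
Hence its minors of size $d+1$ vanish on all $m$-th powers,
but they do not all vanish at $G=z$.
\end{proof}

\begin{cor}\label{cor:GFC}
Let $a,b,c,d$ be positive integers such that $ab=cd$ and $a$ divides $c$. Then
\begin{equation}
p_\lambda(a,b)\leq p_\lambda(c,d)
\end{equation}
for every partition $\lambda$ of $ab$ with $(\ell(\lambda)-1)a\leq d$.
In particular, (\ref{eq:GFC}) holds if $(\dim V-1)a\leq d$.
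\end{cor}

\begin{proof}
If $\ell(\lambda)=1$, both sides are $1$.
Otherwise, apply Theorem \ref{thm:main} with $s=1$, $n_1=\ell(\lambda)-1$, $r=a$ and $m=c/a$.
\end{proof}

Next, we consider the case $\vn=(1,\ldots,1)$. Set $V_k:=\Sym^k\CC^2$.

\begin{cor}\label{cor:lines}
On $(\PP^1)^s$, for $m\geq2$ and $d_t\geq1$, the map $\alpha_r$ is injective
if and only if $r\leq\min_td_t$.
In particular, if $a$ divides $b$, there is an embedding of $SL_2^s$-modules
\begin{equation}\label{eq:lines}
\Sym^a(V_b^{\boxtimes s})\hookrightarrow\Sym^b(V_a^{\boxtimes s}).
\end{equation}
\end{cor}

\begin{proof}
The two bounds in Corollary \ref{cor:degree} coincide.
For (\ref{eq:lines}), take $r=d_1=\cdots=d_s=a$ and $m=b/a$.
\end{proof}

\begin{ex}
For $s\geq2$, the condition in (\ref{eq:lines}) cannot in general be replaced by $a\leq b$.
Let $s=2$, $a=2$, $b=3$.
Since $\Lambda^2V_3=V_4\oplus V_0$, the left side contains $V_4\boxtimes V_0$.
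The right side is $\bigoplus_{\nu\vdash3}S_\nu V_2\boxtimes S_\nu V_2$,
where $S_\nu V_2$ is $V_6\oplus V_2$, $V_4\oplus V_2$ or $V_0$.
It does not contain $V_4\boxtimes V_0$.
\end{ex}

\subsection{Products of forms}

Let $\dim V=n+1\geq2$. Restricting polynomials to products of $b$ forms of degree $e$, we get
\begin{equation}\label{eq:Howe}
\Sym^a\Sym^{be}V\longrightarrow\Sym^b\Sym^a\Sym^eV.
\end{equation}
For $e=1$, this is Howe's map.

\begin{cor}\label{cor:Howe}
If $e\geq n$, then (\ref{eq:Howe}) is injective for all $a\leq b$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $s=1$, $m=1$, $r=a$ and $d=be$.
Multiply each $A_i$ by $e-n$ of the linear factors of $C$,
and divide the remaining factors into $b-a$ groups of size $e$.
Then $A_1\cdots A_aC$ is a product of $b$ forms of degree $e$.
Hence every element of the kernel satisfies (\ref{eq:hyp}).
\end{proof}

\section{Cauchy kernel at negative integers}\label{sec:kernel}

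\subsection{Non-degeneracy of the kernel}

In this section, we fix positive integers $m$ and $N$, and put $h:=mN-1$.

\begin{df}
For $y=(y_1,\ldots,y_N)$, set
\begin{equation}\label{eq:def k}
k_j(z;y):=\frac{\prod_{l=1}^N(1-y_lz)^m}{1-y_jz}\in E_h,
\qquad
K(x,y):=\prod_{j=1}^Nk_j(x_j;y).
\end{equation}
\end{df}

The polynomial $K$ has degree $h$ in each $x_j$ and in each $y_j$.
Thus its coefficients form a square matrix of size $(mN)^N$.

\begin{thm}\label{thm:kernel}
The coefficient matrix of $K$ is invertible.
That is, the coefficients of the monomials in $y$ span
$E_h^{\otimes N}\subset\CC[x_1,\ldots,x_N]$.
\end{thm}

\begin{cor}\label{cor:span}
Let $1\leq R\leq N$. As $y$ runs over the points of $\CC^N$ with distinct coordinates,
the tensors $k_1(\,\cdot\,;y)\otimes\cdots\otimes k_R(\,\cdot\,;y)$ span $E_h^{\otimes R}$.
\end{cor}

\begin{proof}
These points are Zariski dense, so the case $R=N$ is Theorem \ref{thm:kernel}.
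For $R<N$, put $x_{R+1}=\cdots=x_N=0$ and use $k_j(0;y)=1$.
\end{proof}

To prove the theorem, we use the Dunkl operators
\begin{equation}\label{eq:Dunkl}
T_i:=\frac{\partial}{\partial x_i}+\theta\sum_{j\neq i}\frac{1}{x_i-x_j}(1-s_{ij})
\qquad(i\in[N]),
\end{equation}
and the formal power series
\begin{equation}
\Omega(x,y):=\prod_{i=1}^N(1-x_iy_i)^{-1}\prod_{i,j=1}^N(1-x_iy_j)^{-\theta}.
\end{equation}
Its coefficients are polynomials in $\theta$, and $\Omega=K$ at $\theta=-m$.
We indicate by a superscript the variables on which an operator acts.
The following identity is a form of the intertwining property of Sahi's kernel \cite{Sahi}.

\begin{lem}\label{lem:intertwine}
For any $\theta$,
\begin{equation}\label{eq:intertwine}
T_i^x\,\Omega=y_i\Bigl(y_iT_i^y+1+\theta+\theta\sum_{j\neq i}s_{ij}^y\Bigr)\Omega.
\end{equation}
\end{lem}

\begin{proof}
We have $s_{ij}^x\Omega=s_{ij}^y\Omega=\rho_{ij}\Omega$, where
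\begin{equation}
\rho_{ij}=\frac{(1-x_iy_i)(1-x_jy_j)}{(1-x_iy_j)(1-x_jy_i)},
\qquad
\frac{1-\rho_{ij}}{x_i-x_j}=\frac{y_i-y_j}{(1-x_iy_j)(1-x_jy_i)}.
\end{equation}
Hence
\begin{equation}
\frac{T_i^x\Omega}{\Omega}
=\frac{(1+\theta)y_i}{1-x_iy_i}
+\theta\sum_{j\neq i}\left(\frac{y_j}{1-x_iy_j}+\frac{y_i-y_j}{(1-x_iy_j)(1-x_jy_i)}\right)
=y_iD_i,
\end{equation}
where
\begin{equation}
D_i:=\frac{1+\theta}{1-x_iy_i}+\theta\sum_{j\neq i}\frac{1-x_jy_j}{(1-x_iy_j)(1-x_jy_i)}.
\end{equation}
Both $\Omega$ and $D_i$ are invariant under the exchange of $x$ and $y$.
Thus $T_i^y\Omega=x_iD_i\Omega$.
Moreover, $(1-x_iy_i)D_i=1+\theta+\theta\sum_{j\neq i}\rho_{ij}$.
Therefore
\begin{equation}
D_i\Omega=x_iy_iD_i\Omega+(1-x_iy_i)D_i\Omega
=\Bigl(y_iT_i^y+1+\theta+\theta\sum_{j\neq i}s_{ij}^y\Bigr)\Omega.
\end{equation}
Multiplying by $y_i$, we obtain (\ref{eq:intertwine}).
\end{proof}

\subsection{Partially singular vectors}

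We construct polynomials which are annihilated by all the Dunkl operators but one.

\begin{df}
Let $f(z):=\prod_{l=1}^N(z-x_l)$. For $i\in[N]$, define
\begin{equation}\label{eq:chi}
\chi_i(x):=\sum_{j=1}^N\int_0^{x_j}\frac{f(z)^m}{z-x_i}\,dz.
\end{equation}
This is a homogeneous polynomial of degree $mN=h+1$.
\end{df}

\begin{prop}\label{prop:singular}
If $\theta=-m$, then $T_j\chi_i=0$ for all $j\neq i$.
\end{prop}

\begin{proof}
In $\Omega$, put $y_i=w$ and $y_l=0$ for $l\neq i$. We get the series
\begin{equation}\label{eq:gen}
(1-wx_i)^{-1}\prod_{l=1}^N(1-wx_l)^{-\theta}.
\end{equation}
Let $u(x;\theta)$ be its coefficient of $w^{mN}$.
By Lemma \ref{lem:intertwine}, $T_j^x\Omega$ is divisible by $y_j$.
Hence $T_ju=0$ for $j\neq i$ and all $\theta$.

At $\theta=-m$, the series (\ref{eq:gen}) is a polynomial $\sum_{l=0}^{h}c_lw^l$.
Thus $u(x;-m)=0$.
Differentiating the equation $T_ju=0$ with respect to $\theta$ at $\theta=-m$,
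we see that $T_j$ annihilates $\partial_\theta u|_{\theta=-m}$.
Differentiation of (\ref{eq:gen}) in $\theta$ multiplies it by
$\sum_{p=1}^N\sum_{k\geq1}x_p^kw^k/k$. Hence
\begin{equation}
\partial_\theta u|_{\theta=-m}=\sum_{p=1}^N\sum_{l=0}^{h}c_l\,\frac{x_p^{\,h+1-l}}{h+1-l}.
\end{equation}
Since $f(z)^m/(z-x_i)=\sum_{l=0}^hc_lz^{h-l}$, this is equal to $\chi_i$.
\end{proof}

\begin{prop}\label{prop:zeros}
The only common zero of $\chi_1,\ldots,\chi_N$ in $\CC^N$ is the origin.
\end{prop}

\begin{proof}
Let $x$ be a common zero, and let $a_1,\ldots,a_v$ be the distinct roots of $f$,
with multiplicities $\mu_1,\ldots,\mu_v$.
Let $\mathcal{E}$ be the space of polynomials $Q(z)$ such that $Q'$ is a linear combination of
\begin{equation}
\frac{f(z)^m}{z-a_1},\ \ldots,\ \frac{f(z)^m}{z-a_v}.
\end{equation}
These $v$ polynomials are linearly independent. Thus $\dim\mathcal{E}=v+1$.
The equations $\chi_i(x)=0$ mean that
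\begin{equation}\label{eq:sum}
\sum_{j=1}^N\bigl(Q(x_j)-Q(0)\bigr)=0\qquad(Q\in\mathcal{E}).
\end{equation}
Since $f^m\in\mathcal{E}$, this gives $f(0)=0$. So $0$ is one of the $a_p$.

Suppose that $Q\in\mathcal{E}$ vanishes at every $a_p$.
Its derivative vanishes at $a_p$ to order at least $m\mu_p-1$, so $f^m$ divides $Q$.
Since $\deg Q\leq mN$, $Q$ is a scalar multiple of $f^m$.
Therefore the evaluation map $\mathcal{E}\to\CC^v$ at $a_1,\ldots,a_v$
has a one-dimensional kernel, and it is surjective.
Choose $Q\in\mathcal{E}$ which takes the value $0$ at $0$ and the value $1$ at the other roots.
Then (\ref{eq:sum}) says that the number of non-zero $x_j$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

Let $\theta=-m$. By Fact \ref{fact:Dunkl}, the bilinear form
\begin{equation}
(p,g):=\bigl(p(T_1,\ldots,T_N)g\bigr)(0)
\end{equation}
on $\CC[x]=\CC[x_1,\ldots,x_N]$ is symmetric and non-degenerate.
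Homogeneous components of different degrees are orthogonal, and $(x_ip,g)=(p,T_ig)$.
Hence the orthogonal complement of a graded subspace stable under all $T_i$
is a homogeneous ideal.

Set $M:=E_h^{\otimes N}$.
Derivatives and divided differences preserve $M$, so $M$ is stable under all $T_i$.
Thus $I:=M^\perp$ is a homogeneous ideal, and
\begin{equation}
\dim\CC[x]/I=\dim M=(mN)^N.
\end{equation}
We claim that $\chi_i\in I$.
It suffices to show $(x^\eta,\chi_i)=0$ for a monomial $x^\eta\in M$ of degree $h+1$.
Since $\eta_i\leq h$, we have $\eta_j>0$ for some $j\neq i$.
The claim then follows from Proposition \ref{prop:singular}.

By Proposition \ref{prop:zeros} and Fact \ref{fact:CI},
the ideal $(\chi_1,\ldots,\chi_N)$ also has codimension $(mN)^N$.
Therefore it is equal to $I$.
By Fact \ref{fact:CI} again, an ideal strictly containing $I$
contains all homogeneous polynomials of degree $Nh$.

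Now let $W\subset M$ be the span of the coefficients of the monomials in $y$ in $K(x,y)$.
These coefficients are homogeneous, so $W$ is graded.
The right side of (\ref{eq:intertwine}) is obtained from $K$ by an operator acting only on $y$.
Hence $W$ is stable under all $T_i$, and $W^\perp$ is an ideal containing $I$.
The coefficient of $(y_1\cdots y_N)^h$ in $K$ is $\pm(x_1\cdots x_N)^h$.
Thus $W$ has a non-zero element of degree $Nh$,
and $W^\perp$ does not contain all homogeneous polynomials of this degree.
It follows that $W^\perp=I$, that is, $W=M$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Forms as symmetric polynomials}

For $t\in[s]$, take variables $z^{(t)}=(z^{(t)}_1,\ldots,z^{(t)}_{n_t})$,
and substitute $1,e_1(z^{(t)}),\ldots,e_{n_t}(z^{(t)})$
for the homogeneous coordinates of $\PP^{n_t}$.
By the fundamental theorem on symmetric polynomials, this gives isomorphisms
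\begin{equation}\label{eq:ident}
H_{\vd}\cong\Bigl(\bigotimes_{t=1}^sE_{d_t}^{\otimes n_t}\Bigr)^{\mathfrak{S}},
\qquad
\mathfrak{S}:=\mathfrak{S}_{n_1}\times\cdots\times\mathfrak{S}_{n_s},
\end{equation}
for all $\vd$, and they are compatible with multiplication.
We use this identification from now on.

For each $t$, choose a point $y^{(t)}\in\CC^{d_t}$ with distinct coordinates.
Define the linear forms
\begin{equation}
L^{(t)}_j:=\prod_{p=1}^{n_t}\bigl(1-y^{(t)}_jz^{(t)}_p\bigr)
=\sum_{p=0}^{n_t}\bigl(-y^{(t)}_j\bigr)^pe_p(z^{(t)})
\qquad(j\in[d_t]),
\end{equation}
and put $F:=\prod_t\prod_jL^{(t)}_j\in H_{\vd}$.
By the Vandermonde determinant, any $n_t+1$ of the $L^{(t)}_j$
span the linear forms on $\PP^{n_t}$.

\begin{df}
For a tuple $\vJ=(J_1,\ldots,J_s)$ of subsets $J_t\subset[d_t]$, set
\begin{equation}
L_{\vJ}:=\prod_{t=1}^s\prod_{j\in J_t}L^{(t)}_j,
\qquad
\mathcal{G}_{\vJ}:=\bigl\{B/L_{\vJ}\ \big|\ B\in H_{(|J_1|,\ldots,|J_s|)}\bigr\}.
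\end{equation}
We call $\vJ$ a block if $|J_t|=n_t$ for all $t$.
Inclusions, unions and disjointness of tuples are understood componentwise.
\end{df}

Note that $F^m\mathcal{G}_{\vJ}\subset H_{m\vd}$,
and that $\mathcal{G}_{\vJ}\,\mathcal{G}_{\vJ'}\subset\mathcal{G}_{\vJ\cup\vJ'}$
if $\vJ$ and $\vJ'$ are disjoint.
We need the following partial fraction decomposition.

\begin{lem}\label{lem:partial}
If $|J_t|\geq n_t$ for all $t$, then every element of $\mathcal{G}_{\vJ}$
is a sum of elements of the spaces $\mathcal{G}_{\vJ'}$,
where $\vJ'$ runs over the blocks contained in $\vJ$.
\end{lem}

\begin{proof}
Suppose $|J_t|>n_t$ for some $t$.
Then the $L^{(t)}_j$ ($j\in J_t$) span the linear forms on $\PP^{n_t}$.
Hence any numerator can be written as $B=\sum_{j\in J_t}L^{(t)}_jB_j$.
Cancel $L^{(t)}_j$ in the $j$-th term, and use induction on $\sum_t|J_t|$.
\end{proof}

\subsection{Polarization of an equation}

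Let $P$ satisfy (\ref{eq:hyp}).
We denote by the same letter the symmetric $r$-linear form on $H_{m\vd}$
such that $P(G,\ldots,G)=P(G)$.
For $0\leq k\leq r$ and rational functions $g_i$ with $F^mg_i\in H_{m\vd}$, set
\begin{equation}
\langle g_1,\ldots,g_k\rangle
:=P(F^mg_1,\ldots,F^mg_k,\underbrace{F^m,\ldots,F^m}_{r-k}).
\end{equation}

\begin{prop}\label{prop:polar}
Let $0\leq k\leq r$, let $\vJ_1,\ldots,\vJ_k$ be pairwise disjoint blocks,
and let $g_i\in\mathcal{G}_{\vJ_i}$. Then $\langle g_1,\ldots,g_k\rangle=0$.
\end{prop}

\begin{proof}
We use induction on $k$.
Since $d_t\geq rn_t$, the given blocks can be extended to pairwise disjoint blocks
$\vJ_1,\ldots,\vJ_r$. For $\varepsilon\in\CC^k$, consider
\begin{equation}
F_\varepsilon:=F\prod_{i=1}^k(1+\varepsilon_ig_i).
\end{equation}
Put $A_i:=L_{\vJ_i}(1+\varepsilon_ig_i)$ for $i\leq k$, and $A_i:=L_{\vJ_i}$ for $i>k$.
Then $A_i\in H_{\vn}$ and $F_\varepsilon=A_1\cdots A_rC$,
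where $C$ is the product of the remaining $L^{(t)}_j$.
Hence $P(F_\varepsilon^m,\ldots,F_\varepsilon^m)=0$.
For $k=0$, this is the assertion.

For $k\geq1$, take the coefficient of $\varepsilon_1\cdots\varepsilon_k$ and divide by $m^k$.
Writing $g_S:=\prod_{i\in S}g_i$, we get
\begin{align}\label{eq:expand}
0&=\sum_{\sigma:[k]\to[r]}P\bigl(F^mg_{\sigma^{-1}(1)},\ldots,F^mg_{\sigma^{-1}(r)}\bigr)\\
&=\sum_{l=1}^k\frac{r!}{(r-l)!}\sum_{\{S_1,\ldots,S_l\}}\langle g_{S_1},\ldots,g_{S_l}\rangle,
\nonumber
\end{align}
where the last sum is over the set partitions of $[k]$ into $l$ non-empty parts.
By Lemma \ref{lem:partial}, each $g_S$ is a sum of elements of the spaces $\mathcal{G}_{\vJ}$
with blocks $\vJ\subset\bigcup_{i\in S}\vJ_i$.
Blocks arising from different parts $S$ are disjoint.
Thus all terms with $l<k$ vanish by the induction hypothesis.
The only remaining term in (\ref{eq:expand}) is
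$\frac{r!}{(r-k)!}\langle g_1,\ldots,g_k\rangle$.
\end{proof}

\subsection{Reduction to the Cauchy kernel}

By (\ref{eq:ident}), the symmetrization
\begin{equation}
\pi:=\sum_{w\in\mathfrak{S}}w\ :\ \bigotimes_{t=1}^sE_{md_t}^{\otimes n_t}\longrightarrow H_{m\vd}
\end{equation}
is surjective. Hence it suffices to show that $\widetilde P:=P\circ\pi^{\otimes r}$ is zero.
We regard $\widetilde P$ as a linear form on $\bigotimes_tE_{md_t}^{\otimes rn_t}$.
Here the variable $z^{(t)}_p$ of the $i$-th argument of $P$
corresponds to the factor with the number $j=(i-1)n_t+p$.

For $t\in[s]$ and $j\in[rn_t]$, take any $\varphi^{(t)}_j\in E_1$,
and let $k^{(t)}_j:=k_j(\,\cdot\,;y^{(t)})$ be the polynomial (\ref{eq:def k}) with $N=d_t$.
For $i\in[r]$, let $\vJ_i$ be the block whose $t$-th component is
$\{(i-1)n_t+1,\ldots,in_t\}$.
Since $F^m=\prod_{t,p,l}(1-y^{(t)}_lz^{(t)}_p)^m$ is invariant under $\mathfrak{S}$, we have
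\begin{equation}
\pi\Bigl(\prod_{t,p}\varphi^{(t)}_j(z^{(t)}_p)\,k^{(t)}_j(z^{(t)}_p)\Bigr)=F^mg_i,
\qquad
g_i:=\sum_{w\in\mathfrak{S}}w\Biggl(\prod_{t,p}
\frac{\varphi^{(t)}_j(z^{(t)}_p)}{1-y^{(t)}_jz^{(t)}_p}\Biggr),
\end{equation}
where $j=(i-1)n_t+p$.
The product $g_iL_{\vJ_i}$ is an $\mathfrak{S}$-invariant polynomial
of degree at most $n_t$ in each $z^{(t)}_p$.
Thus it belongs to $H_{\vn}$, and $g_i\in\mathcal{G}_{\vJ_i}$.
Proposition \ref{prop:polar} with $k=r$ now gives
\begin{equation}\label{eq:final}
\widetilde P\Bigl(\bigotimes_{t=1}^s\bigotimes_{j=1}^{rn_t}\varphi^{(t)}_jk^{(t)}_j\Bigr)=0.
\end{equation}

The form $\widetilde P$ does not depend on the points $y^{(1)},\ldots,y^{(s)}$,
and these points can be chosen independently.
Since $rn_t\leq d_t$, Corollary \ref{cor:span} shows that the tensors
$\bigotimes_{j=1}^{rn_t}k^{(t)}_j$ span $E_{md_t-1}^{\otimes rn_t}$.
Hence (\ref{eq:final}) remains true when the $k^{(t)}_j$
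are replaced by arbitrary elements of $E_{md_t-1}$.
Finally, the products of an element of $E_1$ and an element of $E_{md_t-1}$ span $E_{md_t}$.
Therefore $\widetilde P=0$, and so $P=0$. \qed

\begin{rem}
For $s=1$, the argument uses one linear factor of $F$ for each of the $nr$ variables
$z_p$ of the $r$ arguments. This is the origin of the condition $d\geq nr$.
If $\alpha_r$ were injective for all $d\geq r$ and all $n$,
the Foulkes conjecture would follow whenever $a$ divides $b$.
We leave this question open.
\end{rem}

\appendix
\section{Dunkl operators and complete intersections}\label{sec:app}

\begin{fact}[\cite{Dunkl89,Dunkl91,DJO}]\label{fact:Dunkl}
The operators (\ref{eq:Dunkl}) preserve $\CC[x_1,\ldots,x_N]$ and commute with each other.
The bilinear form $(p,g)=(p(T_1,\ldots,T_N)g)(0)$ is symmetric.
It is degenerate if and only if $\theta=-k/e$ for integers $k\geq1$ and $2\leq e\leq N$
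such that $e$ does not divide $k$.
In particular, it is non-degenerate for every integer $\theta$.
\end{fact}

\begin{fact}[see \cite{BH}]\label{fact:CI}
Let $\chi_1,\ldots,\chi_N\in\CC[x_1,\ldots,x_N]$ be homogeneous of degree $h+1$,
with the origin as their only common zero.
Then the quotient by $(\chi_1,\ldots,\chi_N)$ is a Gorenstein algebra of dimension $(h+1)^N$.
Its component of degree $Nh$ is one-dimensional and is contained in every non-zero ideal.
\end{fact}

\end{document}
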